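\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\Oo}{\mathcal{O}}

\begin{document}
\title[Overpartition rank differences]{A short derivation of the overpartition rank differences modulo 3 and 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2007, Lovejoy and Osburn determined the thirteen generating functions which govern
the rank differences for overpartitions modulo $3$ and $5$. We derive all thirteen by a
short direct computation. Starting from the rank generating function, we need only
Jacobi's triple product and one classical property of Appell--Lerch sums, whose proof
is included.
\end{abstract}

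\maketitle

\section{Introduction}
Subtracting the number of parts of a partition from its largest part gives its rank.
Dyson \cite{dyson} conjectured that this statistic accounts for Ramanujan's congruences
modulo $5$ and $7$, and Atkin and Swinnerton-Dyer \cite{asd} confirmed this in the course
of finding all of the rank differences for these moduli.

The same definition applies to overpartitions \cite{CL}, where one is free to overline
the first copy of each part. Write $\Nb(m,n)$ for the number of overpartitions of $n$
of rank $m$, and $\Nb(s,\ell,n)$ for the number whose rank is $s$ modulo $\ell$. As in
\cite{LO}, the empty overpartition is not counted. Put
$$
R_{st}(d) := \sum_{n \geq 0}\left(\Nb(s,\ell,\ell n+d)-\Nb(t,\ell,\ell n+d)\right)q^n
$$
and
$$
h(z;q) := \frac{(-q;q)_\infty}{(q;q)_\infty}\sum_{n\in\Z}\frac{(-1)^nq^{n^2+n}}{1-zq^n}.
$$
Our aim is to give a simple proof of the following two theorems of Lovejoy and Osburn
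\cite{LO}.

\begin{thm}\label{main3}
If $\ell=3$, then
\begin{align*}
R_{01}(0) &= -1+\frac{(q^3;q^3)_\infty^2(-q;q)_\infty}{(q;q)_\infty(-q^3;q^3)_\infty^2},\\
R_{01}(1) &= \frac{2(q^3;q^3)_\infty(q^6;q^6)_\infty}{(q;q)_\infty},\\
R_{01}(2) &= \frac{4(-q^3;q^3)_\infty^2(q^6;q^6)_\infty^2}{(q^2;q^2)_\infty}-6h(q;q^3).
\end{align*}
\end{thm}

\begin{thm}\label{main5}
If $\ell=5$, then
\begin{align*}
R_{12}(0) &= \frac{2q(q^{10};q^{10})_\infty}{(q^3,q^4,q^6,q^7;q^{10})_\infty},\\
R_{12}(1) &= -2q\,h(q^2;q^5),\\
R_{12}(2) &= \frac{2(q^{10};q^{10})_\infty}{(q,q^4;q^5)_\infty},\\
R_{12}(3) &= \frac{-2(q^{10};q^{10})_\infty}{(q^2,q^3;q^5)_\infty},\\
R_{12}(4) &= 6h(q;q^5)
 -\frac{4(q^2,q^8,q^{10};q^{10})_\infty}{(q^4,q^6;q^{10})_\infty^2(q,q^9;q^{10})_\infty},\\
R_{02}(0) &= -1
 +\frac{(-q^2,-q^3;q^5)_\infty(q^5;q^5)_\infty}{(q^2,q^3;q^5)_\infty(-q^5;q^5)_\infty},\\
R_{02}(1) &=
 \frac{2(q^4,q^6,q^{10};q^{10})_\infty}{(q^2,q^8;q^{10})_\infty^2(q^3,q^7;q^{10})_\infty}
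 +4q\,h(q^2;q^5),\\
R_{02}(2) &= 0,\\
R_{02}(3) &= \frac{2(q^{10};q^{10})_\infty}{(q^2,q^3;q^5)_\infty},\\
R_{02}(4) &=
 \frac{2(q^2,q^8,q^{10};q^{10})_\infty}{(q^4,q^6;q^{10})_\infty^2(q,q^9;q^{10})_\infty}
 -2h(q;q^5).
\end{align*}
\end{thm}

Throughout, $0<|q|<1$ and
$(a_1,\dots,a_j;q)_\infty:=\prod_{k\geq0}(1-a_1q^k)\cdots(1-a_jq^k)$.

The proof in \cite{LO} follows \cite{asd} and verifies formulas that have been found in
advance. It uses a three-term relation for generalized Lambert series and a duplication
formula for an auxiliary function. For $\ell=5$ it ends with ten identities, eight of
which call for further theta function relations. Lovejoy and Osburn later returned to the
subject \cite{LO2} with the Appell--Lerch sum methods of Hickerson and Mortenson
\cite{HM1,HM2} and obtained formulas for every modulus; see also \cite{AOS}. These contain
sums of theta quotients which remain to be simplified. For $\ell=3$ this is done in
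\cite{LO2} by checking the coefficients of an identity between modular forms of weight $8$
and level $36$, while the case $\ell=5$ is not worked out. Jennings-Shaffer \cite{JS} has
treated $\ell=7$ with harmonic Maass forms and the valence formula.

We start from the same Appell--Lerch sum as \cite{LO2}, but write the rank generating
function at an $\ell$th root of unity as $\Pi+\Lambda$, where $\Pi$ is a single infinite
product and $\Lambda$ is a multiple of a difference of two Appell--Lerch sums. The point of
this choice is that both pieces are easy to dissect. For $\ell=5$, for instance, $\Pi$ has
the shape $(a+bq)(c+dq^2)^2$, where $a,b,c,d$ are products in $q^5$, and $\Lambda$ contains
only powers $q^{5n\pm1}$. Adding the two pieces produces the formulas, so nothing has to be
guessed. No modular forms or machine computations are involved. Once the rank generating
function and the triple product are granted, the only analytic argument is the comparison
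of residues in Proposition \ref{change}.

Several ingredients are borrowed. The two propositions of Section 2 and equation
\eqref{Oh} are known, and are proved here for completeness. Sorting a Lambert series by
residue classes goes back to \cite{asd}; for Appell--Lerch sums, compare
\cite[Theorem 3.9]{HM1}. We handle $\Pi$ as Garvan handled the crank product in
\cite{Ga1}, and he has also dissected the rank function for ordinary partitions after
multiplying it by a theta function at a fifth root of unity \cite{Ga2}. What appears to be
new is the use of the decomposition in Lemma \ref{split}, together with the cancellation
\eqref{cancel}.

Section 2 fixes notation and establishes what we need about Appell--Lerch sums. Section 3
contains the computations with infinite products, including the dissection of $\Pi$. The
decomposition and the dissection of $\Lambda$ are the subject of Section 4, and the
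theorems are read off in Section 5.

\section{Preliminaries}
Jacobi's triple product identity will be used in the form
\begin{equation}\label{jtp}
\theta(z):=\sum_{n\in\Z}(-1)^nq^{n^2-n}z^n=(z,q^2/z,q^2;q^2)_\infty .
\end{equation}
It gives $\theta(q)=(q;q)_\infty/(-q;q)_\infty$ and
\begin{equation}\label{theta}
\theta(q^2/z)=\theta(z),\qquad \theta(q^2z)=\theta(1/z)=-z^{-1}\theta(z).
\end{equation}
The only other result that we quote is Lovejoy's generating function \cite{Lo}, which is
also the starting point of \cite{LO}:
\begin{equation}\label{gen}
\sum_{n\geq1}\Nb(m,n)q^n
=\frac{2}{\theta(q)}\sum_{n\geq1}(-1)^{n-1}q^{n^2+|m|n}\,\frac{1-q^n}{1+q^n}.
\end{equation}

For nonzero $x$ and $w$ such that neither $w$ nor $qxw$ lies in $q^{2\Z}$, define the
Appell--Lerch sum
$$
\mu(x,w)=\mu(x,w;q):=\frac{1}{\theta(w)}\sum_{n\in\Z}\frac{(-1)^nq^{n^2-n}w^n}{1-xwq^{2n-1}}.
$$
This is $m(qx,q^2,w)$ in the notation of \cite{HM1}. The substitutions $n\to n+1$ and
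$n\to1-n$ in $\mu(x,w)$ show, respectively, that
\begin{equation}\label{mu}
\mu(q^2x,w)+qx\,\mu(x,w)=1,\qquad \mu(1/x,1/w)+\mu(x,w)=1.
\end{equation}
Our main tool describes the dependence on $w$; see \cite[Proposition 1.4]{Zw} or
\cite[Theorem 3.3]{HM1}.

\begin{prop}\label{change}
Whenever the left side is defined,
\begin{equation}\label{changeeq}
\mu(x,v)-\mu(x,w)=
\frac{w\,(q^2;q^2)_\infty^3\,\theta(v/w)\,\theta(qxvw)}
{\theta(v)\,\theta(w)\,\theta(qxv)\,\theta(qxw)}.
\end{equation}
\end{prop}

\begin{proof}
By continuity we may assume that $v/w\notin q^{2\Z}$. Let $f(x)$ be the left side minus the
right side. Then $f(q^2x)=-qxf(x)$ by \eqref{theta} and \eqref{mu}, and for $x \neq 0$ the
only possible singularities of $f$ are simple poles where $qxw$ or $qxv$ lies in $q^{2\Z}$.
At $qxw=1$ both sides of \eqref{changeeq} have the principal part
$$
\frac{w}{\theta(w)(1-qxw)}.
$$
On the left it comes from the term $n=1$, and on the right from
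$\theta(t)\sim(1-t)(q^2;q^2)_\infty^3$ as $t\to1$. Both sides are antisymmetric in $v$ and
$w$, so $f$ has no pole at $qxv=1$ either. The functional equation now shows that
$f(x)=\sum_{n\in\Z}c_nx^n$ for all $x\neq0$, and that $c_n=(-1)^nq^{-n^2}c_0$. Such a series
diverges unless $c_0=0$.
\end{proof}

As a consequence, $h$ is an Appell--Lerch sum \cite[Eq. (4.7)]{HM1}.

\begin{prop}\label{hmu}
If $z^2\notin q^{2\Z}$ and $z \neq 0$, then $\mu(z^{-2},qz)=\mu(z^{-2},z)=-z\,h(z;q)$.
\end{prop}

\begin{proof}
The first equality follows from \eqref{changeeq}, since $\theta(q^2)=0$. Next, put
$x=z^2/q$ in \eqref{changeeq}, multiply by $\theta(v)$ and let $v\to q^2$. By \eqref{theta},
this gives
$$
\sum_{n\in\Z}\frac{(-1)^nq^{n^2+n}}{1-z^2q^{2n}}=\frac{(q^2;q^2)_\infty^3}{\theta(z^2)}.
$$
Using $\frac{t}{1-t}=\frac{t}{1-t^2}-\frac{1}{1-t^{-2}}$ with $t=zq^n$, and replacing $n$ by
$-n$ in the second of the resulting sums, we get
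$$
z\,h(z;q)=\frac{z\,(q^2;q^2)_\infty^3}{\theta(q)\theta(z^2)}-\mu(z^{-2},q).
$$
By \eqref{changeeq}, the quotient on the right equals $\mu(z^{-2},q)-\mu(z^{-2},z)$.
\end{proof}

From now on $\ell$ is $3$ or $5$, and
$$
\zeta:=e^{2\pi i/\ell},\qquad \alpha:=\zeta+\zeta^{-1},\qquad y:=q^\ell .
$$
Thus $\alpha=-1$ if $\ell=3$, while $\alpha^2=1-\alpha$ and
$\zeta^2+\zeta^{-2}=-1-\alpha=-1/\alpha$ if $\ell=5$. Let $r_{st}(d)$ denote $R_{st}(d)$
with $y$ in place of $q$, and let
$$
\Oo:=1+\sum_{n\geq1}\sum_{m\in\Z}\Nb(m,n)\zeta^mq^n .
$$
Since \eqref{gen} is even in $m$,
\begin{equation}\label{read}
\Oo-1=
\begin{cases}
\sum_{d=0}^{2}q^d\,r_{01}(d) & \text{if } \ell=3,\\[3pt]
\sum_{d=0}^{4}q^d\left(r_{02}(d)+\alpha\,r_{12}(d)\right) & \text{if } \ell=5.
\end{cases}
\end{equation}

For products we use the shorthand
$$
J:=(y^{2\ell};y^{2\ell})_\infty,\qquad [a]:=(y^a,y^{2\ell-a};y^{2\ell})_\infty,
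$$
so that $[2\ell-a]=[a]$ and $[2\ell+a]=-y^{-a}[a]$. For sums we put
$$
h_s:=h(y^s;y^\ell),\qquad \mu_s(a):=\mu(y^{-2s},y^a;y^\ell),
$$
where $1\leq s\leq(\ell-1)/2$ and $a\in\{2,4,\dots,2\ell-2\}$. With $q$ replaced by
$y^\ell$, Propositions \ref{change} and \ref{hmu} give
\begin{equation}\label{diff}
\mu_s(b)-\mu_s(a)=y^aJ\,\frac{[b-a][c+a+b]}{[a][b][c+a][c+b]},\qquad c=\ell-2s,
\end{equation}
and
\begin{equation}\label{hs}
\mu_1(\ell+1)=-yh_1,\qquad \mu_2(2)=-y^2h_2,
\end{equation}
the last equation being for $\ell=5$.

\section{Computations with infinite products}
The product that we shall separate from $\Oo$ is
\begin{equation}\label{Pi}
\Pi:=\frac{(q^2;q^2)_\infty\,(\zeta^2q,\zeta^{-2}q;q)_\infty}
{(\zeta q,\zeta^{-1}q;q)_\infty\,(\zeta q^2,\zeta^{-1}q^2,\zeta^3q,\zeta^{-3}q;q^2)_\infty}.
\end{equation}
Before dissecting it, we dissect $\theta(\zeta)$. By \eqref{jtp},
\begin{equation}\label{tk}
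t_k:=\sum_{n\equiv k\ (\mathrm{mod}\ \ell)}(-1)^nq^{n^2-n}=(-1)^kq^{k^2-k}J\,[\ell+2k-1].
\end{equation}
We have $t_{1-k}=-t_k$, and $t_k=0$ on the one residue class with $k\equiv1-k$. Hence
\begin{equation}\label{W}
\theta(\zeta)=\sum_{k=1}^{(\ell-1)/2}W_k,\qquad\text{where}\quad
W_k:=(\zeta^k-\zeta^{1-k})\,t_k .
\end{equation}
When $\ell=5$,
\begin{equation}\label{W5}
W_1=(1-\zeta)J[4],\qquad W_2=(1-\zeta)(\zeta^2+\zeta^{-2})\,q^2J[2].
\end{equation}

\begin{lem}\label{Pilem}
If $\ell=3$, then
\begin{equation}\label{Pi3}
\Pi=\frac{J[3]}{[1]^2[2]}+\frac{2qJ}{[1][2]}+\frac{q^2J}{[2][3]}.
\end{equation}
If $\ell=5$, then
\begin{equation}\label{Pi5}
\Pi=A_0+\alpha qA_1+2\alpha q^2A_2+2\alpha^2q^3A_3+\alpha^2q^4A_4+\alpha^3yA_5,
\end{equation}
where
\begin{align*}
A_0&:=\frac{J}{[1][2]}, & A_1&:=\frac{J[4]}{[2]^2[3]}, & A_2&:=\frac{J}{[1][4]},\\
A_3&:=\frac{J}{[2][3]}, & A_4&:=\frac{J[2]}{[1][4]^2}, & A_5&:=\frac{J}{[3][4]}.
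\end{align*}
\end{lem}

\begin{proof}
Let $\ell=3$. Cancelling factors in \eqref{Pi} leaves $\Pi=\psi(q)^2/(y^2;y^2)_\infty$,
where, by the triple product,
$$
\psi(q):=\frac{(q^2;q^2)_\infty}{(q;q^2)_\infty}=\frac12\sum_{n\in\Z}q^{n(n+1)/2}.
$$
Separating the terms with $n\equiv1\pmod 3$ from the others, we find
$$
\psi(q)=(-y,-y^2,y^3;y^3)_\infty+q\psi(y^3)=\psi(y^3)\left(\frac{[3]}{[1]}+q\right).
$$
As $\psi(y^3)^2=J^2/[3]$ and $(y^2;y^2)_\infty=J[2]$, this gives \eqref{Pi3}.

Let $\ell=5$ and put $E(q):=(q,\zeta^2q,\zeta^{-2}q;q)_\infty$. Since $\zeta^3=\zeta^{-2}$
and $(\zeta q,\zeta^{-1}q;q)_\infty E(q)=(y;y)_\infty$, we have
$$
\Pi=\frac{E(q^2)}{(\zeta q,\zeta^{-1}q;q)_\infty(\zeta q^2,\zeta^{-1}q^2;q^2)_\infty}
=\frac{E(q)\,E(q^2)^2}{(y;y)_\infty(y^2;y^2)_\infty}.
$$
Equations \eqref{W} and \eqref{W5} hold equally with $\zeta^2$ in place of $\zeta$, so
$$
E(q^2)=\frac{\theta(\zeta^2)}{1-\zeta^2}=J\left([4]+\alpha q^2[2]\right).
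$$
Replacing $q^2$ by $q$ turns $[4]$ into $(y^2,y^3;y^5)_\infty=[2][3]$, turns $[2]$ into
$(y,y^4;y^5)_\infty=[1][4]$, and turns $J$ into $(y^5;y^5)_\infty$. Therefore
$$
\Pi=\frac{J}{[2][4]}\left(\frac{1}{[1][4]}+\frac{\alpha q}{[2][3]}\right)
\left([4]+\alpha q^2[2]\right)^2,
$$
and multiplying out gives \eqref{Pi5}.
\end{proof}

We now list every case of \eqref{diff} that will be used. For $\ell=3$ there is just one,
\begin{equation}\label{d3}
\mu_1(4)-\mu_1(2)=y^2J\frac{[2][7]}{[2][4][3][5]}=-\frac{yJ}{[2][3]}.
\end{equation}
For $\ell=5$ they are
\begin{alignat}{2}
\mu_1(6)-\mu_1(2)&=y^2J\frac{[4][11]}{[2][6][5][9]}&&=-\frac{yJ}{[2][5]},\label{da}\\
\mu_2(4)-\mu_2(2)&=y^2J\frac{[2][7]}{[2][4][3][5]}&&=\frac{y^2J}{[4][5]},\label{db}\\
\mu_1(8)-\mu_1(4)&=y^4J\frac{[4][15]}{[4][8][7][11]}&&=\frac{J[5]}{[1][2][3]},\label{dc}\\
\mu_2(8)-\mu_2(6)&=y^6J\frac{[2][15]}{[6][8][7][9]}&&=-\frac{yJ[5]}{[1][3][4]},\label{dd}\\
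\mu_1(6)-\mu_1(4)&=y^4J\frac{[2][13]}{[4][6][7][9]}&&=-yA_4,\label{de}\\
\mu_2(8)-\mu_2(2)&=y^2J\frac{[6][11]}{[2][8][3][9]}&&=-yA_1,\label{df}\\
\mu_2(8)-\mu_2(4)&=y^4J\frac{[4][13]}{[4][8][5][9]}&&=-\frac{yJ[3]}{[1][2][5]}.\label{dg}
\end{alignat}

\section{Two key lemmas}
The first lemma is the decomposition announced in the introduction.

\begin{lem}\label{split}
We have $\Oo=\Pi+\Lambda$, where
$$
\Lambda:=\frac{1-\zeta}{1+\zeta}\left(\mu(\zeta^2,\zeta)-\mu(\zeta^{-2},\zeta)\right).
$$
\end{lem}

\begin{proof}
Multiply \eqref{gen} by $\zeta^m$ and sum the geometric series in $m$. The resulting
summand is even in $n$ and vanishes at $n=0$, so
$$
\Oo=1-\frac{1}{\theta(q)}\sum_{n\in\Z}
\frac{(-1)^nq^{n^2}(1-q^n)^2}{(1-\zeta q^n)(1-q^n/\zeta)}.
$$
We insert the partial fraction expansion
$$
\frac{(1-t)^2}{(1-\zeta t)(1-t/\zeta)}
=1-\frac{1-\zeta}{1+\zeta}
\left(1+\frac{\zeta t}{1-\zeta t}+\frac{\zeta/t}{1-\zeta/t}\right)
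$$
with $t=q^n$. The last two fractions contribute equally, by $n\to-n$, and we obtain
\begin{equation}\label{Oh}
\frac{1+\zeta}{1-\zeta}\,\Oo=1+2\zeta\,h(\zeta;q)=1-2\mu(\zeta^{-2},\zeta),
\end{equation}
the second equality being Proposition \ref{hmu}. By \eqref{mu}, the right side is
$\mu(\zeta^2,\zeta^{-1})-\mu(\zeta^{-2},\zeta)$. Hence, by \eqref{changeeq} and
\eqref{theta},
$$
\frac{1+\zeta}{1-\zeta}\,(\Oo-\Lambda)=\mu(\zeta^2,\zeta^{-1})-\mu(\zeta^2,\zeta)
=\frac{(q^2;q^2)_\infty^3\,\theta(\zeta^2)\,\theta(q\zeta^2)}
{\theta(\zeta)^2\,\theta(q\zeta)\,\theta(q\zeta^3)}.
$$
Written out by \eqref{jtp}, the last quotient is $\Pi\,(1-\zeta^2)/(1-\zeta)^2$.
\end{proof}

The second lemma expresses $\Lambda$ through weighted averages of the series
$$
\nu_s(k):=\mu_s(\ell+2k-1)+\mu_s(\ell-2k+1),
$$
which involve only powers of $y$.

\begin{lem}\label{average}
With $s$ and $k$ running from $1$ to $(\ell-1)/2$,
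$$
\Lambda=\frac{1-\zeta}{1+\zeta}\sum_s(-1)^s(\zeta^{2s}-\zeta^{-2s})\,q^{-s^2}\,
\frac{\sum_kW_k\,\nu_s(k)}{\sum_kW_k}.
$$
\end{lem}

\begin{proof}
Let $x=\zeta^{\pm2}$. Since $(x\zeta q^{2n-1})^\ell=y^{2n-1}$, a finite geometric series
gives
$$
\theta(\zeta)\mu(x,\zeta)=\sum_{s=0}^{\ell-1}\ \sum_{k \bmod \ell}x^s\zeta^kS(k,s),
$$
where
$$
S(k,s):=\sum_{n\equiv k-s\ (\mathrm{mod}\ \ell)}\frac{(-1)^nq^{n^2-n+(2n-1)s}}{1-y^{2n-1}}.
$$
The substitution $n\to1-n$ shows that $S(k,\ell-s)=S(1-k,s)$. Now subtract the case
$x=\zeta^{-2}$ from the case $x=\zeta^2$. The terms with $s=0$ cancel. After pairing $s$ with
$\ell-s$, so do those with $k\equiv1-k$. Pairing the remaining $k$ with $1-k$, we find that
\begin{multline}\label{paired}
\theta(\zeta)\left(\mu(\zeta^2,\zeta)-\mu(\zeta^{-2},\zeta)\right)\\
=\sum_{s,k=1}^{(\ell-1)/2}(\zeta^{2s}-\zeta^{-2s})(\zeta^k-\zeta^{1-k})
\left(S(k,s)-S(1-k,s)\right).
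\end{multline}
In $S(k,s)$ write $n=\ell m+k-s$. Then
\begin{align*}
n^2-n+(2n-1)s&=k^2-k-s^2+\ell^2(m^2-m)+\ell(\ell+2k-1)m,\\
2n-1&=-2s+(\ell+2k-1)+\ell(2m-1).
\end{align*}
Comparing with \eqref{tk} and the definition of $\mu$, we see that
$$
S(k,s)=(-1)^sq^{-s^2}t_k\,\mu_s(\ell+2k-1)
$$
for $|2k-1|<\ell$. As $t_{1-k}=-t_k$, the last factor in \eqref{paired} is
$(-1)^sq^{-s^2}t_k\,\nu_s(k)$. It remains to divide by $\theta(\zeta)$ and use \eqref{W}.
\end{proof}

\section{Proofs of Theorems \ref{main3} and \ref{main5}}
In both proofs we evaluate the constants in Lemma \ref{average} by means of
$$
\frac{1-\zeta}{1+\zeta}\,(\zeta-\zeta^{-1})=2-\alpha .
$$

\begin{proof}[Proof of Theorem \ref{main3}]
Only $s=k=1$ occurs in Lemma \ref{average}, and
$\zeta^2-\zeta^{-2}=-(\zeta-\zeta^{-1})$. By \eqref{hs} and \eqref{d3},
$$
\Lambda=3q^{-1}\left(\mu_1(4)+\mu_1(2)\right)=3q^2\left(\frac{J}{[2][3]}-2h_1\right).
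$$
We add \eqref{Pi3}. By Lemma \ref{split} and \eqref{read},
$$
1+r_{01}(0)=\frac{J[3]}{[1]^2[2]},\qquad r_{01}(1)=\frac{2J}{[1][2]},\qquad
r_{01}(2)=\frac{4J}{[2][3]}-6h_1 .
$$
These are the stated formulas, because $J[2]=(y^2;y^2)_\infty$,
$[3]=(-y^3;y^3)_\infty^{-2}$, and
$$
[1]=\frac{(-y^3;y^3)_\infty}{(-y;y)_\infty},\qquad
[1][2]=\frac{(y;y)_\infty}{(y^3;y^3)_\infty},\qquad
J[3]=\frac{(y^3;y^3)_\infty}{(-y^3;y^3)_\infty}.
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main5}]
Now $\nu_s(1)=\mu_s(4)+\mu_s(6)$ and $\nu_s(2)=\mu_s(2)+\mu_s(8)$. Equations
\eqref{da}--\eqref{dd} show that
\begin{equation}\label{cancel}
y[2]\left(\nu_1(2)-\nu_1(1)\right)=\frac{y^2J}{[5]}+\frac{yJ[5]}{[1][3]}
=[4]\left(\nu_2(1)-\nu_2(2)\right).
\end{equation}
By \eqref{W5} we have $W_2/W_1=-q^2[2]/(\alpha[4])$, so \eqref{cancel} says that
\begin{equation}\label{zero}
\alpha q^{-1}W_2\left(\nu_1(2)-\nu_1(1)\right)+q^{-4}W_1\left(\nu_2(1)-\nu_2(2)\right)=0.
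\end{equation}
Since $\zeta^2-\zeta^{-2}=\alpha(\zeta-\zeta^{-1})$ and
$\zeta^4-\zeta^{-4}=-(\zeta-\zeta^{-1})$, Lemma \ref{average} gives
\begin{align*}
\frac{\Lambda}{2-\alpha}
&=-\alpha q^{-1}\,\frac{W_1\nu_1(1)+W_2\nu_1(2)}{W_1+W_2}
  -q^{-4}\,\frac{W_1\nu_2(1)+W_2\nu_2(2)}{W_1+W_2}\\
&=-\alpha q^{-1}\nu_1(1)-q^{-4}\nu_2(2)\\
&=\alpha q^4(2h_1-A_4)+q(2yh_2+A_1).
\end{align*}
The second line follows from \eqref{zero}, and the third from \eqref{hs}, \eqref{de} and
\eqref{df}.

We add $\Lambda$ to \eqref{Pi5}, using $\alpha^2=1-\alpha$, $\alpha^3=2\alpha-1$ and
$\alpha(2-\alpha)=3\alpha-1$. By Lemma \ref{split},
\begin{align*}
\Oo={}&(A_0-yA_5)+q(2A_1+4yh_2)+2q^3A_3+q^4(2A_4-2h_1)\\
&+\alpha\left\{2yA_5-2qyh_2+2q^2A_2-2q^3A_3+q^4(6h_1-4A_4)\right\}.
\end{align*}
The $A_i$ and $h_s$ are power series in $y$ with integer coefficients, and $\alpha$ is
irrational. So by \eqref{read} the first line is $1+\sum_dq^dr_{02}(d)$ and the expression
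in braces is $\sum_dq^dr_{12}(d)$. Recalling that $[1][4]=(y,y^4;y^5)_\infty$ and
$[2][3]=(y^2,y^3;y^5)_\infty$, we read off nine of the ten formulas as stated, together with
$1+r_{02}(0)=A_0-yA_5$.

Finally, the left sides of \eqref{db} and \eqref{dg} add up to that of \eqref{df}.
Multiplying the resulting relation between the right sides by $-[5]/(y[3])$ gives
$$
A_0-yA_5=\frac{J[4][5]}{[2]^2[3]^2}
=\frac{(-y^2,-y^3;y^5)_\infty(y^5;y^5)_\infty}{(y^2,y^3;y^5)_\infty(-y^5;y^5)_\infty},
$$
since $(-y^2,-y^3;y^5)_\infty=[4]/([2][3])$ and
$(y^5;y^5)_\infty/(-y^5;y^5)_\infty=J[5]$. This is the formula for $R_{02}(0)$.
\end{proof}

\end{document}
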